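\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Mbar}{\overline{M}_{0,n}}
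\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Stretching conformal blocks of small rank in type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the rank of a genus zero $\fsl_r$ conformal block grows when its weights and level are multiplied by $N$, provided that the initial rank is at most four. Rank two always stretches to $N+1$, which is the quantum form of a conjecture of King, Tollu and Toumazet. Rank three allows exactly two polynomials, and rank four allows exactly four. The main step is a sharp bound on the base locus of the theta linear system on the stack of semistable parabolic bundles: its codimension is at least five.
\end{abstract}

\maketitle
\tableofcontents

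\section{Introduction}

The subject of this paper is the behavior of conformal blocks of small rank under stretching. We work over $\CC$.

Fix integers $r\ge2$, $\ell\ge1$ and $n\ge3$, and let $\lambda=(\lambda^1,\dots,\lambda^n)$ be dominant weights of $\fsl_r$ of level at most $\ell$. These data define a vector bundle of conformal blocks $\VV=\VV(\fsl_r,\lambda,\ell)$ on $\Mbar$ \cite{TUY89}. Its rank is a fusion coefficient, and it can be computed in the quantum cohomology of a Grassmannian \cite{Bel08}. Put
$$\VV[N]=\VV(\fsl_r,N\lambda,N\ell),\qquad P(N)=\rk\VV[N].$$
The function $P$ is a polynomial for $N\geq 1$, called the \emph{stretching polynomial}. We ask how far it is determined by the rank $P(1)$.

The question comes from the classical case. If $\ell$ is large compared with $\lambda$, then $P(N)$ is the dimension of the space of invariants in $V_{N\lambda^1}\otimes\dots\otimes V_{N\lambda^n}$, which for $n=3$ is a Littlewood--Richardson coefficient. For these coefficients the following is known.
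\begin{enumerate}
\item If $P(1)=0$, then $P(N)=0$. This is the saturation theorem of Knutson and Tao \cite{KT99}.
\item If $P(1)=1$, then $P(N)=1$. This is Fulton's conjecture, proved by Knutson, Tao and Woodward \cite{KTW04}.
\item If $P(1)=2$, then $P(N)=N+1$. This was conjectured by King, Tollu and Toumazet \cite{KTT04} and proved by Ikenmeyer \cite{Ike16}.
\end{enumerate}
The first two statements hold at every level by work of Belkale \cite{Bel08,Bel07}; see also \cite[Remark 8.5]{BK16}. We prove the third at every level, and we settle the next two values as well.

\begin{theorem}[See Theorem \ref{main} and Examples \ref{classical examples}, \ref{double solid}]\label{intro main}
Let $r$, $\ell$, $n$ and $\lambda$ be arbitrary.
\begin{enumerate}
\item If $P(1)=2$, then $P(N)=N+1$.
\item If $P(1)=3$, then $P(N)$ is $2N+1$ or $\binom{N+2}{2}$.
\item If $P(1)=4$, then $P(N)$ is one of
$$3N+1,\qquad (N+1)^2,\qquad \binom{N+3}{3},\qquad \binom{N+3}{3}+\binom{N+1}{3}.$$
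\end{enumerate}
Each of these seven polynomials occurs.
\end{theorem}

For bundles of rank two we deduce that $\VV[N]\cong\Sym^N\VV$ on all of $\Mbar$, so that $c_1(\VV[N])=\binom{N+1}{2}c_1(\VV)$; see Corollary \ref{symmetric power}.

Here is the geometry behind the list. The polynomial $P$ is the Hilbert polynomial of a moduli space $M$ of semistable parabolic bundles on $\PP^1$, polarized by its theta line bundle $L$. We classify the pairs $(M,L)$ with $h^0(L)\le4$. The last polynomial belongs to a quartic double solid, and the others belong to varieties of minimal degree. The bound four is explained by our second result.

\begin{theorem}[See Corollary \ref{base locus} and Example \ref{rank five}]\label{intro base}
On the stack of semistable parabolic bundles, every component of the base locus of $|L|$ has codimension at least five. In particular, if $1\le P(1)\le4$, then $L$ is globally generated and $\deg P\le P(1)-1$. Both of these consequences fail in an example with $P(1)=5$.
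\end{theorem}

A bundle $W$ in the base locus receives a nonzero map from every test bundle $Y_t$ in a complete family, and by duality it has a nonzero map to every $Y_t\otimes\omega$. The composite $W\to Y_t\otimes\omega\to W\otimes\omega$ is a conormal vector to the base locus. To show that these vectors span at least five dimensions, we expand the composites $Y_t\to W\to Y_{t'}\otimes\omega$ along the diagonal $t=t'$. The leading term takes values in Higgs fields on $Y_t$, and a general bundle has no nonzero nilpotent Higgs field. This bounds the dimension of $M$. The same fact about Higgs fields, combined with the Hilbert--Mumford criterion, gives pluri-anticanonical sections with high multiplicity at a general point. These bound the degree of $M$.

We do not decide whether the double solid occurs in the classical case; see Question \ref{question}.

We close with the earlier work nearest to ours. Belkale \cite{Bel07} introduced the strategy of bounding $\dim M$ by excluding a base locus of small codimension, and he treated codimension one. Sherman treated codimension two for tensor invariants \cite{She15}, and he extended statement (3) to semi-invariants of quivers \cite{She17}. His argument already uses two independent test objects, together with an induction that goes back to Schofield \cite{Sch92}. Step 2 in the proof of Theorem \ref{vanishing} is an induction of that kind. King, Tollu and Toumazet also predicted that the value three allows only two polynomials, and Garber, Pak and Slonim \cite{GPS26} recently proved this for Kostka numbers. For conformal blocks, Belkale, Gibney and Mukhopadhyay \cite{BGM16} proved the scaling identity for $c_1$ in rank one. Belkale, Gibney and Kazanova \cite{BGK16} obtained scaling identities in higher rank under two hypotheses: that $(M,L)$ has minimal degree, and that the algebra of conformal blocks remains a section ring at boundary points. Our results establish both hypotheses for all rank two bundles in genus zero.

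\subsection*{Organization of the paper}
In \S\ref{prelim} we fix notation and state the known results that we use. The codimension of the base locus is estimated in \S\ref{base section}, and the inequality that controls the degree is proved in \S\ref{degree section}. In \S\ref{main section} we combine them to obtain the classification. Examples occupy \S\ref{example section}.

\section{Preliminaries}\label{prelim}

Throughout, $x_1,\dots,x_n$ are distinct points of $\PP^1$.

\subsection{Parabolic bundles as orbifold bundles}
Let $\pi:X\to\PP^1$ be the stack obtained by taking an $\ell$-th root of each $x_i$. Let $D$ be the divisor on $X$ with $\ell D=\pi^*(\sum x_i)$, and let $\omega$ be the canonical bundle of $X$. A vector bundle $W$ on $X$ is equivalent to the decreasing chain of bundles
$$W_j=\pi_*\big(W(-jD)\big),\qquad W_{j+\ell}=W_j\big(-\textstyle\sum x_i\big),$$
that is, to a parabolic bundle on $\PP^1$ with weights in $\frac1\ell\ZZ$ \cite{Bis97,Bor07}. The degree of $W$ is the parabolic degree. The class of $W$ in $K(X)$ records $\deg W_0$ and the multiplicities of the weights.

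For coherent sheaves $A,B$ on $X$ we have $\Ext^2(A,B)=0$, and Serre duality gives a perfect pairing
$$\Ext^1(A,B)\otimes\Hom(B,A\otimes\omega)\to\CC,\qquad \langle\xi,\psi\rangle=\tr(\psi\xi).$$
We suppress twists by $\omega$ when composing maps. A \emph{Higgs field} on $A$ is a map $\eta:A\to A\otimes\omega$. It is \emph{nilpotent} if some power $\eta^i:A\to A\otimes\omega^i$ is zero.

\subsection{Families}
By a family $W_s/S$ we mean a flat family of coherent sheaves on $X$ over a smooth irreducible variety $S$. We write $\kappa:T_sS\to\Ext^1(W_s,W_s)$ for its Kodaira--Spencer map.

\begin{definition}
The \emph{defect} of the family at $s$ is the dimension of the cokernel of $\kappa$. The family is \emph{complete} if its defect is zero everywhere.
\end{definition}

Deformations on $X$ are unobstructed, so every vector bundle belongs to a complete family. If a map $\phi:A\to B$ extends to first order deformations of $A$ and $B$ with classes $\xi_A$ and $\xi_B$, then
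\begin{equation}\label{obstruction}
\xi_B\phi=\phi\,\xi_A\quad\text{in }\Ext^1(A,B).
\end{equation}

\subsection{Moduli spaces and theta sections}\label{theta}
Fix an integer $m$. Choose integers $e_0,\dots,e_{\ell-1}$ with sum $m+\ell-n(\ell-1)$, and set
$$Y_*=\bigoplus_{j=0}^{\ell-1}\OO_X(jD)\otimes\pi^*\OO(e_j).$$
Every coherent sheaf $Q$ on $X$ satisfies $\sum_{j=0}^{\ell-1}\deg \pi_*(Q(-jD))=\ell\deg Q-n(\ell-1)\rk Q$. Hence
\begin{equation}\label{euler}
\chi(Y_*,Q)=\ell\deg Q-m\rk Q.
\end{equation}

Let $\bv\in K(X)$ be the class of a semistable bundle of slope $m/\ell$. Write $\MM(\bv)$ for the stack of semistable bundles of class $\bv$, and $M(\bv)$ for the moduli space of their $S$-equivalence classes.

\begin{theorem}\label{standard}
The stack $\MM(\bv)$ is smooth and irreducible, and $M(\bv)$ is a normal projective variety with rational singularities. If $\WW$ is the universal bundle, then $\det\RHom(Y_*,\WW)^{-1}$ descends to an ample line bundle $L$ on $M(\bv)$. Moreover,
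$$H^i(M(\bv),L^N)=0\quad\text{for }i>0\text{ and }N\ge0.$$
\end{theorem}

For the construction of $M(\bv)$ and $L$ see \cite{MS80,Pau96}. The singularities are rational because $M(\bv)$ is a good quotient of a smooth variety by a reductive group. The vanishing is \cite[Theorem 9.6]{Tel00}; see also \cite{SZ20}. If there is a stable bundle of class $\bv$, then $\dim M(\bv)=1-\chi(\bv,\bv)$.

Let $Y$ be a deformation of $Y_*$. Then $Y$ and $Y_*$ have the same class in $K(X)$, and $\chi(Y,\bv)=0$. The determinant of the complex $\RHom(Y,\WW)$ therefore gives a section $\theta_Y\in H^0(M(\bv),L)$, with
\begin{equation}\label{theta section}
\theta_Y(W)\ne0\iff\Ext^1(Y,W)=0.
\end{equation}

\subsection{Conformal blocks}\label{blocks}
Write each weight as a partition $\ell\ge\lambda^i_1\ge\dots\ge\lambda^i_r=0$. Assume that $P(1)>0$. Then $m=\frac1r\sum|\lambda^i|$ is an integer.

Let $E$ be a rank $r$ bundle on $\PP^1$ with trivial determinant and a full flag in each fiber $E_{x_i}$. For $1\le j\le\ell$, let $W_j\subset E$ consist of the sections whose value at each $x_i$ lies in the flag subspace of dimension $\#\{k:\lambda^i_k\ge j\}$. This chain defines a bundle of slope $m/\ell$ on $X$. Call its class $\bv_\lambda$.

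\begin{theorem}[{\cite{Pau96}, \cite{LS97}, \cite[Theorem 9.6]{Tel00}}]\label{verlinde}
For $N\ge1$, the fiber of $\VV[N]^*$ at $(\PP^1,x_1,\dots,x_n)$ is isomorphic to $H^0(M(\bv_\lambda),L^N)$.
\end{theorem}

Weights with $\lambda^i_1=\ell$ are allowed here. In all cases the stack of flagged bundles $E$ is fibered in flag varieties over the stack of bundles $W$ with fixed determinant, and the line bundle defining conformal blocks is the pullback of $\det\RHom(Y_*,\WW)^{-1}$.

We need two more facts, for which we refer to \cite[\S\S1--3]{BGM16}. Let $\mathcal{L}_\lambda$ be the line bundle attached to $\lambda$ on the product $\mathrm{Fl}^n$ of $n$ flag varieties of $SL_r$. First, over all of $\Mbar$ the bundle $\VV[N]^*$ is a subbundle of the trivial bundle with fiber $H^0(\mathrm{Fl}^n,\mathcal{L}_\lambda^N)^{SL_r}$, and these subbundles are closed under multiplication of sections. Second, the inclusion is an equality for every $N$ if $2\ell\ge\sum_i\lambda^i_1$.

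\section{Study of the base locus}\label{base section}

In this section we show that a general test bundle has no extensions with the general member of a family of semistable bundles, as long as that family has defect at most four.

\subsection{Higgs fields on a general bundle}
The next lemma is Laumon's theorem that a general bundle is very stable \cite{Lau88}. We include the proof for $X$.

\begin{lemma}\label{very stable}
The general member of a complete family of vector bundles $Y_t/T$ has no nonzero nilpotent Higgs field.
\end{lemma}

\begin{proof}
Otherwise there is a variety $S$ dominating $T$ and a family $\eta_s$ of nonzero nilpotent Higgs fields over $S$. After shrinking $S$, we may assume that $S\to T$ is smooth and that the kernels of the powers of $\eta_s$ form a family of filtrations by subbundles. The family over $S$ is still complete. Its Kodaira--Spencer classes come from $H^1$ of the sheaf of endomorphisms that preserve the filtration. Since $\eta_s$ lowers the filtration, its product with any such endomorphism has trace zero. So $\eta_s$ is orthogonal to all of $\Ext^1(Y_s,Y_s)$, and $\eta_s=0$.
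\end{proof}

\subsection{Families of small defect}

\begin{theorem}\label{vanishing}
Let $Y_t/T$ be a complete family of vector bundles, and let $W_s/S$ be a family of coherent sheaves whose defect is everywhere at most four. Suppose that $\chi(Y_t,Q)\ge0$ for every quotient $Q$ of every $W_s$. Then $\Ext^1(Y_t,W_s)=0$ for general $(t,s)\in T\times S$.
\end{theorem}

\begin{proof}
Shrink $S$ so that the torsion of $W_s$ has constant length. We use induction on the pair formed by the rank of $W_s$ and this length, ordered lexicographically. The statement is trivial for $W_s=0$.

Suppose that the conclusion fails. Since $\chi(Y_t,W_s)\ge0$, both
$$\Hom(Y_t,W_s)\quad\text{and}\quad\Hom(W_s,Y_t\otimes\omega)$$
are then nonzero. Choose a dense open set $U\subset T\times S$ over which they form vector bundles that commute with base change.

\emph{Step 1: first order relations.}
Let $(t,s)\in U$, and take $\phi:Y_t\to W_s$ and $\psi:W_s\to Y_t\otimes\omega$. The map $\phi$ extends along every tangent vector of $U$. By \eqref{obstruction}, we have $\phi\,\kappa(u)=0$ for $u\in T_tT$ and $\kappa(w)\phi=0$ for $w\in T_sS$. Pairing with $\psi$ gives
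$$\langle\kappa(u),\psi\phi\rangle=0,\qquad\langle\kappa(w),\phi\psi\rangle=0.$$
Let $\Lambda_s\subset\Hom(W_s,W_s\otimes\omega)$ be the annihilator of $\kappa(T_sS)$. Since $Y_t/T$ is complete, we obtain
\begin{equation}\label{first order}
\psi\phi=0,\qquad\phi\psi\in\Lambda_s,\qquad\dim\Lambda_s\le4.
\end{equation}

\emph{Step 2: composites between different test bundles.}
We claim that some composite
$$Y_t\xrightarrow{\ \phi\ }W_s\xrightarrow{\ \psi\ }Y_{t'}\otimes\omega,\qquad (t,s),(t',s)\in U,$$
is nonzero.

The triples $(t,s,\phi)$ form a vector bundle over $U$. Let $S'$ be a dense open subset of it on which $\phi\neq 0$ and the sheaves $Q=W_s/\phi(Y_t)$ form a flat family. We check that this family has defect at most four. Fix a point of $S'$, write $Y=Y_t$ and $W=W_s$, and let $p:W\to Q$ be the quotient map. Consider
$$\Ext^1(W,W)\xleftarrow{\ p^*\ }\Ext^1(Q,W)\xrightarrow{\ p_*\ }\Ext^1(Q,Q).$$
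The classes $\xi$ with $p^*\xi\in\kappa(T_sS)$ form a subspace of codimension at most four. The map $p_*$ is surjective, because $\Ext^2$ vanishes. It is therefore enough to show that, for such $\xi$, the class $p_*\xi$ is a Kodaira--Spencer class of the family over $S'$.

Write $p^*\xi=\kappa(w)$, and let $0\to W\to G\to Q\to0$ represent $\xi$. The first order deformation of $W$ along $w$ is the fiber product $W_\epsilon=G\times_QW$. Since $p\phi=0$, the map $(0,\phi):Y\to W_\epsilon$ is defined. Extend it $\CC[\epsilon]$-linearly to the trivial deformation of $Y$. By base change, this is a tangent vector to $S'$ lying over $(0,w)$. The cokernel of the extended map is $G/\phi(Y)$, which is the self-extension of $Q$ with class $p_*\xi$. This proves the bound on the defect.

Every quotient of $Q$ is a quotient of $W$. Also, $Q$ has either smaller rank than $W$, or the same rank and shorter torsion. By induction and Serre duality, $\Hom(Q,Y_{t'}\otimes\omega)=0$ for general $(t,s,\phi)$ and general $t'$. So a nonzero map $\psi:W_s\to Y_{t'}\otimes\omega$ does not factor through $Q$. This proves the claim.

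\emph{Step 3: expansion along the diagonal.}
Fix $s$ as in the claim, and put $W=W_s$ and $\Lambda=\Lambda_s$. Nonvanishing of a composite is an open condition on $(t,t')$. After shrinking $T$, we can therefore choose algebraic families of maps $\phi(t):Y_t\to W$ and $\psi(t):W\to Y_t\otimes\omega$ such that
$$B(t,t')=\psi(t')\phi(t):Y_t\to Y_{t'}\otimes\omega$$
is not identically zero on $T\times T$. By \eqref{first order}, $B$ vanishes on the diagonal. Let $k\ge1$ be its order of vanishing there.

Choose a general point $0\in T$. The leading term of $B$ at $(0,0)$ is a nonzero homogeneous polynomial map of degree $k$,
$$B_k:T_0T\to\Hom(Y_0,Y_0\otimes\omega).$$
By Lemma \ref{very stable},
\begin{equation}\label{square}
B_k(u)^2=0\iff B_k(u)=0.
\end{equation}
Take analytic coordinates on $T$ centered at $0$. Take also a small disc in $X$ away from $D$, and trivialize $\omega$ and the family $Y_t$ over this disc. Then $B$ becomes a matrix of holomorphic functions, and
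$$B(t,t')=B_k(t'-t)+(\text{terms of order greater than $k$ in }t,t').$$
By an \emph{entry} of such a matrix we mean a matrix coefficient evaluated at a fixed point of the disc. A map of vector bundles on $X$ is zero exactly when all its entries are zero.

Let $\HH$ be the span of the coordinates of the function $t\mapsto\phi(t)\psi(t)\in\Lambda$. This is a space of germs at $0$ of dimension at most four. Choose a basis $g_i$ of $\HH$ whose lowest order terms $p_i$ are linearly independent, and let $\HH_0$ be the span of the polynomials $p_i$. For fixed $a$ near $0$, the identity
$$B(t,a)B(a,t)=\psi(a)\,\big(\phi(t)\psi(t)\big)\,\phi(a)$$
shows that every entry of the left side, as a function of $t$, lies in $\HH$.

Replace $(t,a)$ by $(\varepsilon t,\varepsilon a)$ and divide by $\varepsilon^{2k}$. Each entry is now a linear combination of the functions $\varepsilon^{-\deg p_i}g_i(\varepsilon t)$. As $\varepsilon\to0$, these functions converge to the independent polynomials $p_i$, while the left side converges to $(-1)^kB_k(t-a)^2$. Hence the coefficients converge, and every entry of $B_k(t-a)^2$ lies in $\HH_0$. Differentiating with respect to $a$, we conclude:
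\begin{equation}\label{derivatives}
\text{the entries of $B_k(t)^2$ and all their partial derivatives span at most four dimensions.}
\end{equation}

\emph{Step 4: counting derivatives.}
By \eqref{square}, some entry of $B_k(t)^2$ is a nonzero form of degree $2k$. It has a nonzero derivative in each degree from $0$ to $2k$. So \eqref{derivatives} gives $2k+1\le4$, and $k=1$.

We show next that the linear map $B_1$ has rank at least two. For $u\in T_0T$, the maps
$$\varepsilon^{-1}B(0,\varepsilon u):Y_0\to Y_{\varepsilon u}\otimes\omega$$
extend $B_1(u)$ to a deformation in which only the target moves. By \eqref{obstruction} we have $\kappa(u)B_1(u)=0$, and taking the trace gives
$$\langle\kappa(u),B_1(u)\rangle=0.$$
Thus the bilinear form $\langle\kappa(u),B_1(u')\rangle$ is alternating. Its rank equals the rank of $B_1$, because $\kappa$ is surjective. This rank is therefore even and nonzero.

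By \eqref{square}, the entries of $B_1(t)^2$ are quadratic forms whose common zero locus is $\ker B_1$. This locus has codimension at least two, so the forms span at least two dimensions. The common zero locus of their first derivatives is contained in $\ker B_1$, so these derivatives also span at least two dimensions. The second derivatives include a nonzero constant. Altogether we have five dimensions, which contradicts \eqref{derivatives}.
\end{proof}

\subsection{Codimension of the base locus}

\begin{corollary}\label{base locus}
Let $\bv$ be as in \S\ref{theta}. Every component of the common zero locus of $H^0(M(\bv),L)$ in $\MM(\bv)$ has codimension at least five. In particular $h^0(L)\ge1$. If $h^0(L)\le4$, then $L$ is globally generated and $\dim M(\bv)\le h^0(L)-1$.
\end{corollary}

\begin{proof}
Suppose that the zero locus has a component of codimension at most four in a smooth chart of $\MM(\bv)$. Let $S$ be the smooth locus of this component, with its reduced structure. The induced family $W_s/S$ has defect at most four. Let $Y_t/T$ be a complete family containing $Y_*$. By \eqref{euler} and semistability, $\chi(Y_t,Q)\ge0$ for every quotient $Q$ of $W_s$. Theorem \ref{vanishing} and \eqref{theta section} give $\theta_{Y_t}(W_s)\ne0$ for general $(t,s)$, a contradiction.

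The zero locus is cut out by $h^0(L)$ equations, so it is empty when $h^0(L)\le4$. In that case the ample line bundle $L$ defines a finite morphism to $\PP^{h^0(L)-1}$.
\end{proof}

\section{Anticanonical sections and the degree}\label{degree section}

In this section we compare the first two coefficients of the Hilbert polynomial of $M(\bv)$.

\begin{proposition}\label{degree bound}
Let $\bv$ be as in \S\ref{theta}. Suppose that $\bv$ is primitive, that there is a stable bundle of class $\bv$, and that $d=\dim M(\bv)\ge2$. Write
$$\chi(M(\bv),L^N)=\delta\,\frac{N^d}{d!}+\beta\,\frac{N^{d-1}}{2\,(d-1)!}+\cdots.$$
Then $\beta\ge2\,\delta^{(d-1)/d}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a smooth model.}
Since $\bv$ is primitive, no class of smaller positive rank has the same slope as $\bv$ for all choices of parabolic weights. After a small generic perturbation of the weights, semistability therefore coincides with stability. The resulting moduli space $\widetilde M$ is smooth and projective, carries a universal bundle $\WW$, and has a birational morphism to $M(\bv)$; see \cite{BH95,BY99}. The perturbation changes neither the flag types nor the maps between flagged bundles of these types. So we still regard the $\WW_y$ as bundles of class $\bv$ on $X$. They are simple, $\Hom(\WW_y,\WW_{y'})=0$ for $y\ne y'$, and $\kappa$ is an isomorphism at every point.

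Let $K$ be the canonical divisor of $\widetilde M$, and write $L$ also for its pullbacks. Since $M(\bv)$ has rational singularities, we have $H^1(\widetilde M,\OO)=0$, and Riemann--Roch gives
$$\delta=L^d,\qquad\beta=-K\cdot L^{d-1}.$$

\emph{Step 2: two bundles on a blowup.}
By Lemma \ref{very stable}, we can choose $x\in\widetilde M$ such that $W=\WW_x$ has no nonzero nilpotent Higgs field. Put
$$V=\Hom(W,W\otimes\omega)=T_x^*\widetilde M.$$
Consider the two complexes
$$C=\RHom(\WW,W\otimes\omega),\qquad C'=\RHom(W,\WW\otimes\omega)$$
on $\widetilde M$. Away from $x$, each is a vector bundle of rank $d-1$ in degree zero. Near $x$, each is represented by a map $V\otimes\OO\to\OO$ that vanishes at $x$. Up to sign, the derivative of this map is the pairing of $V$ with $T_x\widetilde M$. Its components are therefore local coordinates at $x$.

Let $\widehat M$ be the blowup of $\widetilde M$ at $x$, with exceptional divisor $E$. On $\widehat M$ both maps have image $\OO(-E)$. Hence the degree zero cohomology sheaves $F$ and $F'$ of the pulled back complexes are vector bundles of rank $d-1$. At a point $[u]\in E$, both have fiber $u^\perp\subset V$. The degree one cohomology sheaves are line bundles on $E$, so
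$$\det F=(\det C)(E),\qquad\det F'=(\det C')(E).$$

Since $H^1(\widetilde M,\OO)=0$, the line bundle on $\widetilde M\times\widetilde M$ with fibers $\det\RHom(\WW_y,\WW_{y'})$ is an exterior tensor product. By Serre duality, its restrictions to $\{x\}\times\widetilde M$ and $\widetilde M\times\{x\}$ are $\det C$ and $\det C'$. Its restriction to the diagonal is $\OO(K)$. Thus $\det C\otimes\det C'\cong\OO(K)$, and
\begin{equation}\label{determinants}
(\det F\otimes\det F')^{-1}\cong\OO_{\widehat M}(-K-2E).
\end{equation}

\emph{Step 3: sections without base points on $E$.}
Vectors $f\in F$ and $f'\in F'$ over the same point of $\widehat M$ can be composed to give $ff':W\to W\otimes\omega^2$. For $j\ge1$ and a point $z\in X\setminus D$ with a trivialization of $\omega_z$, the expression $\tr((ff')^j)(z)$ is a regular function on $F\oplus F'$ of bidegree $(j,j)$.

If $\eta\in V$ is nonzero, then $\eta^2$ is not nilpotent, so one of these traces is nonzero at $(\eta,\eta)$. By noetherianity, finitely many traces suffice for all nonzero $\eta$. Raise them to suitable powers so that they have a common bidegree $(q,q)$. We obtain a section
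$$\sigma\in H^0\big(\widehat M,(\Sym^qF^*\otimes\Sym^qF'^*)^{\oplus h}\big)$$
such that $\sigma_{[u]}(\eta,\eta)\ne0$ whenever $[u]\in E$ and $0\ne\eta\in u^\perp$.

We claim that $\sigma_{[u]}$ is semistable for $SL(u^\perp)\times SL(u^\perp)$. Otherwise, the Hilbert--Mumford criterion gives a one-parameter subgroup $(\rho,\rho')$ with
$$\lim_{\varepsilon\to0}\sigma_{[u]}\big(\rho(\varepsilon)f,\rho'(\varepsilon)f'\big)=0\quad\text{for all }f,f'\in u^\perp.$$
Let $a_1\le\dots\le a_{d-1}$ and $b_1\le\dots\le b_{d-1}$ be the weights of $\rho$ and $\rho'$. Each list sums to zero, so $a_i+b_{d-i}\le0$ for some $i$. Consider the span of the first $i$ eigenvectors of $\rho$ and the span of the first $d-i$ eigenvectors of $\rho'$. Since $\dim u^\perp=d-1$, they contain a common nonzero vector $\eta$. Then $\sigma_{[u]}(\rho(\varepsilon)\eta,\rho'(\varepsilon)\eta)$ is a polynomial in $\varepsilon^{-1}$ that is nonzero at $\varepsilon=1$. It cannot tend to zero as $\varepsilon\to0$. This proves the claim.

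Hence some homogeneous invariant of degree $e>0$ is nonzero on $\sigma_{[u]}$. Under $GL_{d-1}\times GL_{d-1}$, this invariant transforms by the same power of the two determinants. Applying it to $\sigma$ gives a section of $(\det F\otimes\det F')^{-eq/(d-1)}$ that is nonzero at $[u]$. By \eqref{determinants} and the compactness of $E$, there is an integer $k>0$ such that $|k(-K-2E)|$ has no base point on $E$.

\emph{Step 4: intersection numbers.}
View this linear system as a subsystem of $|-kK|$. It has $x$ as an isolated base point. Resolve the rest of its base locus by a birational morphism $\nu:M'\to\widetilde M$ that is an isomorphism near $x$. Then
$$\nu^*(-kK)\sim H+Z,$$
where $Z$ is effective and $H$ moves in a system whose only base point is $x$. In particular, $H$ is nef. On the blowup of $M'$ at $x$, the divisor $H-2kE$ is base point free, so $H^d\ge(2k)^d$. The Khovanskii--Teissier inequality for the nef divisors $H$ and $L$ \cite[Theorem 1.6.1]{Laz04} now gives
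$$k\beta=(H+Z)\cdot L^{d-1}\ge H\cdot L^{d-1}\ge(H^d)^{1/d}(L^d)^{(d-1)/d}\ge2k\,\delta^{(d-1)/d}.$$
Dividing by $k$ finishes the proof.
\end{proof}

\section{Conformal blocks of rank at most four}\label{main section}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\bv$ be as in \S\ref{theta}, put $M=M(\bv)$, and suppose that $c=h^0(M,L)\le4$. Then $(M,L)$ appears in the following table.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
c&(M,L)&h^0(M,L^N)\\ \hline
1&\text{a point}&1\\
2&(\PP^1,\OO(1))&N+1\\
3&(\PP^1,\OO(2))&2N+1\\
3&(\PP^2,\OO(1))&\binom{N+2}{2}\\
4&(\PP^1,\OO(3))&3N+1\\
4&\text{an irreducible quadric surface, with }\OO(1)&(N+1)^2\\
4&(\PP^3,\OO(1))&\binom{N+3}{3}\\
4&\text{a quartic double solid, with the pullback of }\OO_{\PP^3}(1)&\binom{N+3}{3}+\binom{N+1}{3}
\end{array}
$$
\end{theorem}

Here a quartic double solid is a normal double cover of $\PP^3$ branched along a quartic surface. Taking $\bv=\bv_\lambda$ and applying Theorem \ref{verlinde} gives statements (1)--(3) of Theorem \ref{intro main}.

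\subsection{Proof of the main theorem}
We first treat moduli spaces that contain a stable bundle, and then reduce the general case to this one.

\begin{proposition}\label{stable case}
Theorem \ref{main} holds if there is a stable bundle of class $\bv$.
\end{proposition}

\begin{proof}
By Corollary \ref{base locus}, $L$ is globally generated and $d=\dim M\le c-1\le3$. If $d=0$, then $M$ is a point. If $d=1$, then $M$ is a normal curve with $H^1(\OO_M)=0$, so $(M,L)\cong(\PP^1,\OO(c-1))$.

Suppose that $d\in\{2,3\}$. Then $\chi(\bv,\bv)=1-d$ is nonzero and squarefree. So $\bv$ is primitive, and Proposition \ref{degree bound} applies. A general choice of $d+1$ sections of $L$ defines a finite morphism $f:M\to\PP^d$. Since $M$ has rational singularities, it is Cohen--Macaulay and satisfies Kodaira vanishing. Together with Theorem \ref{standard}, this shows that $f_*\OO_M$ is a vector bundle whose twists have no intermediate cohomology. By Horrocks' criterion it splits. Using $h^0(\OO_M)=1$ and $H^d(\OO_M)=0$, we get
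$$f_*\OO_M\cong\bigoplus_{i=0}^d\OO(-i)^{\oplus h_i},\qquad h_0=1,\quad h_1=c-d-1.$$
Therefore
$$h^0(L^N)=\sum_ih_i\binom{N+d-i}{d},\qquad\delta=\sum_ih_i,\qquad\beta=\sum_i(d+1-2i)h_i.$$

\emph{Case 1: $d=2$.} Here $h_1\le1$, and Proposition \ref{degree bound} reads
$$3+h_1-h_2\ge2\sqrt{1+h_1+h_2}.$$
If $h_2\ge1$, this implies $2+h_1\ge2\sqrt{2+h_1}$, which is false for $h_1\le1$. So $h_2=0$ and $\delta=c-2$. If $c=3$, then $f$ is an isomorphism. If $c=4$, then $\delta=2$ and $|L|$ maps $M$ finitely onto a nondegenerate surface in $\PP^3$. This surface must be an irreducible quadric, and the map must be birational. An irreducible quadric is normal, so the map is an isomorphism.

\emph{Case 2: $d=3$.} Here $c=4$ and $h_1=0$, and Proposition \ref{degree bound} reads
$$4-2h_3\ge2(1+h_2+h_3)^{2/3}.$$
This forces $h_3=0$ and $(1+h_2)^2\le8$. If $h_2=0$, then $f$ is an isomorphism. If $h_2=1$, then $f_*\OO_M\cong\OO\oplus\OO(-2)$, and $f$ is a double cover branched along a quartic.
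\end{proof}

The following decomposition is the analogue for bundles of a familiar one for quiver moduli; compare \cite{DW11}.

\begin{proposition}\label{decomposition}
Let $\bv$ be as in \S\ref{theta}. There is a decomposition $\bv=\sum n_i\bv_i$, where the $\bv_i$ are distinct classes of stable bundles of slope $m/\ell$, such that
$$M(\bv)\cong\prod_i\Sym^{n_i}M(\bv_i),\qquad H^0(M(\bv),L^N)\cong\bigotimes_i\Sym^{n_i}H^0(M(\bv_i),L^N).$$
\end{proposition}

\begin{proof}
There are finitely many decompositions of $\bv$ of this form, since a class is determined by its slope and the multiplicities of its weights. Each one gives a direct sum morphism $\prod M(\bv_i)^{n_i}\to M(\bv)$. This morphism pulls $L$ back to the exterior product of the theta bundles of the factors, so it is finite. Every point of $M(\bv)$ is represented by a polystable bundle, so the images cover $M(\bv)$. By irreducibility, one of these morphisms is surjective.

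It factors through a finite surjection $\prod\Sym^{n_i}M(\bv_i)\to M(\bv)$. A point of the source at which all summands are stable is the only preimage of its image, by uniqueness of Jordan--H\"older factors. So the surjection is birational, and it is an isomorphism because $M(\bv)$ is normal.

The pullback of $L$ to $\prod M(\bv_i)^{n_i}$ has two linearizations for $\prod S_{n_i}$. One comes from the quotient, and the other permutes the tensor factors. They differ by a character. Both act trivially on the fiber at a fixed point, so they agree. Taking invariant sections gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{decomposition}, and put $c_i=h^0(M(\bv_i),L)$. By Corollary \ref{base locus} we have $c_i\ge1$, and
$$\prod_i\binom{c_i+n_i-1}{n_i}=c\le4.$$
Thus $c_i\le4$, and Proposition \ref{stable case} applies to every $\bv_i$. The factors with $c_i=1$ are points, and we discard them. If any factor remains, there are three possibilities.
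\begin{enumerate}
\item There is one factor, with $n_i=1$. Then $M\cong M(\bv_i)$ is in the table.
\item There is one factor, with $c_i=2$ and $n_i\in\{2,3\}$. Then $M\cong\Sym^{n_i}\PP^1=\PP^{n_i}$, and $L=\OO(1)$ because $c=n_i+1$.
\item There are two factors, each with $c_i=2$ and $n_i=1$. Then $(M,L)\cong(\PP^1\times\PP^1,\OO(1,1))$.
\end{enumerate}
All of these appear in the table.
\end{proof}

\subsection{Corollaries of Theorem \ref{main}}

\begin{corollary}\label{symmetric power}
If $\VV$ has rank two, then multiplication gives isomorphisms $\Sym^N\VV^*\cong\VV[N]^*$ on $\Mbar$. In particular, the algebra of conformal blocks at every stable curve of genus zero is a polynomial ring in two variables, and
$$c_1(\VV[N])=\binom{N+1}{2}c_1(\VV).$$
\end{corollary}

\begin{proof}
Fix a point of $\Mbar$. By \S\ref{blocks}, the fiber of $\VV^*$ there is spanned by two independent sections of $\mathcal{L}_\lambda$ on the irreducible variety $\mathrm{Fl}^n$. A nonzero binary form is a product of linear forms, so it does not vanish on this pair of sections. Hence $\Sym^N\VV^*\to\VV[N]^*$ is injective on every fiber. Both bundles have rank $N+1$ by Theorem \ref{main}.
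\end{proof}

Taking $\ell$ large, as in \S\ref{blocks}, specializes the classification to tensor invariants.

\begin{corollary}\label{LR}
Statements (1)--(3) of Theorem \ref{intro main} hold for $P(N)=\dim(V_{N\lambda^1}\otimes\dots\otimes V_{N\lambda^n})^{SL_r}$. In particular, they hold for stretched Littlewood--Richardson coefficients.
\end{corollary}

\section{Examples}\label{example section}

In this section we realize all seven polynomials and show that Theorem \ref{intro base} is sharp. We compute ranks as coefficients of the trivial representation in fusion products. For $\fsl_2$ we identify weights with nonnegative integers.

\begin{example}\label{classical examples}
Let $r=2$ and take $\ell$ large, so that conformal blocks are invariants.
\begin{enumerate}
\item For $\lambda=(a,a,a,a)$, the Clebsch--Gordan rule gives $P(N)=aN+1$.
\item Let $\lambda=(1,\dots,1,d)$, with $d+2$ entries equal to $1$ before the last one. Then $P(N)$ is the multiplicity of $V_{dN}$ in $V_N^{\otimes(d+2)}$. Subtracting weight multiplicities gives
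$$P(N)=\binom{N+d+1}{d+1}-\binom{N+d}{d+1}=\binom{N+d}{d}.$$
\item Let $\lambda=(1,1,2,2,2)$. For $0\le j\le N$, the multiplicity of $V_{2j}$ in $V_{2N}^{\otimes3}$ is $2j+1$. Hence $P(N)=\sum_{j=0}^N(2j+1)=(N+1)^2$.
\end{enumerate}
This realizes the first six polynomials.
\end{example}

\begin{example}\label{double solid}
Let $r=2$, $\ell=2$ and $\lambda=(1,1,1,1,1,1)$. At level two we have $V_1^3=2V_1$, so $P(1)=4$. At level four we have $V_2^3=V_0+3V_2+V_4$, so $P(2)=1+9+1=11$. The four polynomials in Theorem \ref{intro main}(3) take the values $7,9,10,11$ at $N=2$. Therefore
$$P(N)=\binom{N+3}{3}+\binom{N+1}{3}.$$
\end{example}

\begin{example}\label{rank five}
Let $r=4$ and $\ell=2$, and write $\varpi_i$ for the fundamental weights. Take
$$\lambda=(\varpi_2,\varpi_2,\varpi_2,\varpi_2,\varpi_1+\varpi_3).$$
Put $A=V_{\varpi_1+\varpi_3}$ and $J=V_{2\varpi_2}$. At level two,
$$V_{\varpi_2}^2=A^2=1+A+J,\qquad AJ=A,\qquad J^2=1.$$
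Thus $V_{\varpi_2}^4=3+5A+3J$, and $P(1)=5$.

By the theorem of Mehta and Seshadri \cite{MS80}, stable points of $M(\bv_\lambda)$ correspond to irreducible $5$-tuples in $SU(4)$ with product $1$, where the first four matrices have eigenvalues $(i,i,-i,-i)$ and the last has eigenvalues $(1,1,-1,-1)$. Let $\gamma_1,\dots,\gamma_4$ be the Dirac matrices, that is, four anticommuting Hermitian involutions of $\CC^4$. Then
$$i\gamma_1,\quad i\gamma_2,\quad i\gamma_3,\quad i\gamma_4,\quad\gamma_1\gamma_2\gamma_3\gamma_4$$
is such a tuple. So there is a stable bundle. The weights at each marked point have multiplicities $(2,2)$, and hence
$$\deg P=\dim M(\bv_\lambda)=5\cdot4-15=5.$$
Five sections of an ample line bundle on a projective fivefold have a common zero. The base locus in $\MM(\bv_\lambda)$ is therefore nonempty and cut out by five equations. By Corollary \ref{base locus}, its codimension is exactly five.
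\end{example}

In Example \ref{double solid} the space of invariants has dimension five, so the conformal block is not classical. This leaves one case of Corollary \ref{LR} undecided.

\begin{question}\label{question}
Is $\binom{N+3}{3}+\binom{N+1}{3}$ the stretching polynomial of a Littlewood--Richardson coefficient?
\end{question}

\end{document}
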